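\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Var}{\mathrm{Var}}

\title{Concentration of Markov chains in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{W_i\}$ be a finite stationary Markov chain with a spectral gap, and let $f$ map its states to an arbitrary Banach space. We bound the $q$'th moment of $f(W_1)+\cdots+f(W_n)$, with universal constants, in terms of the $q$'th moment of $f$ and the expected maximum of the first $n/q$ partial sums. We apply this to the question of Naor, Rao and Regev of which Banach spaces satisfy Gillman's expander Chernoff bound. A $2$-uniformly smooth space satisfies it if and only if it embeds into Hilbert space with bounded average distortion. Smoothness is not necessary: both properties hold in a space that is not even reflexive. On the other hand, the bound fails in a uniformly convex space of type $2$ with respect to which every expander has a spectral gap.
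\end{abstract}

\section{Introduction}

Throughout, $\mathbf W=\{W_i\}_{i=0}^\infty$ is a stationary Markov chain on $[N]=\{1,\ldots,N\}$ with transition matrix $A$ and stationary measure $\pi$. It need not be reversible. Let $E_\pi$ be the operator that replaces a function by its $\pi$-average, and put $\lambda=\lambda_{\mathbf W}=\|A-E_\pi\|_{L_2(\pi)\to L_2(\pi)}$. For a Banach space $X$ and $f:[N]\to X$, write
$$
S_nf=f(W_1)+\cdots+f(W_n)\qquad\text{and}\qquad S_n^*f=\max_{k\le n}\|S_kf\|_X .
$$
For a random vector $\xi$ we write $\|\xi\|_q=(\E\|\xi\|_X^q)^{1/q}$, and we abbreviate $\E f=\E f(W_0)$ and $\|f\|_q=\|f(W_0)\|_q$.

\begin{theorem}\label{thm:main}
Let $X$ be any Banach space and suppose that $\lambda_{\mathbf W}<1$. For all $f:[N]\to X$, $n\in\N$ and $q\ge1$,
\begin{equation}\label{eq:main}
\|S_n^*f\|_q\lesssim q\,\E\big[S^*_{\lceil n/q\rceil}f\big]+n^{\frac1q}\Big(\frac{q}{1-\lambda_{\mathbf W}}\Big)^{1-\frac1q}\|f\|_q .
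\end{equation}
\end{theorem}

Here $\lesssim$ and $\asymp$ hide universal constant factors, unless a dependence on parameters is indicated. For independent summands, \eqref{eq:main} is a form of the inequality of Hoffmann-J{\o}rgensen~\cite{HJ74}. The point of Theorem~\ref{thm:main} is that a scalar spectral gap can replace independence, with no loss that depends on $N$, on the mixing time, or on $X$.

The motivation is Gillman's expander Chernoff bound~\cite{Gil98}, in the stronger form due to Naor, Rao and Regev~\cite{NRR20}. Call $X$ a \emph{Gillman space} if there is $C>0$ such that
\begin{equation}\label{eq:G}
\Big\|\frac1nS_nf-\E f\Big\|_q\le C\sqrt{\frac{q}{(1-\lambda_{\mathbf W})n}}\;\|f\|_q
\end{equation}
for every chain with $\lambda_{\mathbf W}<1$, every $f:[N]\to X$, every $n\in\N$ and every $q\ge2$. When $f$ takes values in the unit ball, \eqref{eq:G} and Markov's inequality show that a deviation of size $a$ has probability $O(e^{-c(1-\lambda)na^2})$, with $c$ depending only on $C$. It is proved in~\cite{NRR20} that Hilbert space is a Gillman space and that $L_p$ satisfies~\eqref{eq:G} for $q\ge p\ge2$. That paper asks what is required of a Banach space for such bounds to hold. Independent sampling shows that type $2$ is necessary. Theorem~\ref{thm:main} reduces the question to second moments.

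\begin{corollary}\label{cor:two}
Suppose that $K\ge1$ and that $\|S_nf\|_2\le K\sqrt n\|f\|_2$ for all $n$, all chains with $\lambda_{\mathbf W}\le\frac12$, and all $f:[N]\to X$ with $\E f=0$. Then $X$ is a Gillman space, with $C\lesssim K^2$.
\end{corollary}

In Hilbert space the hypothesis holds with $K=\sqrt3$, by expanding the square. So Corollary~\ref{cor:two} contains the main theorem of~\cite{NRR20}.

\begin{remark}
Earlier estimates for general norms involve additional parameters. Those of Adamczak~\cite{Ada08} depend on regeneration times, which the spectral gap does not control. The martingale approximation of~\cite{GLSS18} depends on a Euclidean norm of $f$, and the bounds of Rao~\cite{Rao25} depend on $\dim X$.
\end{remark}

Recall that $X$ is \emph{$2$-smooth} if it has an equivalent norm whose modulus of smoothness is of power type $2$. Equivalently, $\|\sum_id_i\|_2^2\lesssim_X\sum_i\|d_i\|_2^2$ for all $X$-valued martingale differences $d_i$; see~\cite{Pis16}. We say that $X$ \emph{embeds into Hilbert space with bounded average distortion} if there is $D$ with the following property. For all $x_1,\ldots,x_N\in X$, not necessarily distinct, there are $y_1,\ldots,y_N\in\ell_2$ such that
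\begin{equation}\label{eq:AD}
\|y_i-y_j\|_{\ell_2}\le D\|x_i-x_j\|_X\ \text{ for all }i,j,\qquad\text{and}\qquad\sum_{i,j}\|y_i-y_j\|_{\ell_2}^2\ge\sum_{i,j}\|x_i-x_j\|_X^2 .
\end{equation}
Among $2$-smooth spaces, the question of~\cite{NRR20} has the following answer.

\begin{theorem}\label{thm:smooth}
The following are equivalent for a $2$-smooth Banach space $X$. In (ii) and (iii), $\mathbf W$ ranges over all reversible chains with $\lambda_{\mathbf W}\le\frac12$, and $f:[N]\to X$ is arbitrary.
\begin{enumerate}
\item[(i)] $X$ is a Gillman space.
\item[(ii)] There is $n\in\N$ such that $\E\|\frac1nS_nf-\E f\|_X\le\frac12\max_w\|f(w)\|_X$.
\item[(iii)] There is $C>0$ such that $\|f-\E f\|_2\le C\|f(W_1)-f(W_0)\|_2$.
\item[(iv)] $X$ embeds into Hilbert space with bounded average distortion.
\end{enumerate}
\end{theorem}

For $\theta\in(0,1)$, a space $Z$ is \emph{$\theta$-Hilbertian} if it is a complex interpolation space $[Y,H]_\theta$ with $H$ a Hilbert space. Such a space is uniformly convex and uniformly smooth, and interpolation gives
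\begin{equation}\label{eq:theta}
\|A^k-E_\pi\|_{L_2(\pi;Z)\to L_2(\pi;Z)}\le2\lambda^{\theta k};
\end{equation}
see~\cite{Pis10}. Condition (iii) follows from~\eqref{eq:theta}, because $\|f-A^kf\|_2\le k\|f(W_1)-f(W_0)\|_2$. In particular, for $2\le p<\infty$ both $L_p$ and the Schatten $p$-class satisfy~\eqref{eq:G} for all $q\ge2$.

One might expect every Gillman space to be $2$-smooth, since sums along a Markov chain are usually close to martingales. This is far from true. For $x:[0,1]\to\R$ and $J=[a,b]$, write $x(J)=x(b)-x(a)$. A \emph{family} will mean a finite collection $\J$ of nondegenerate closed subintervals of $[0,1]$ with disjoint interiors. For $2<p<\infty$, let $\X_p$ consist of the continuous functions $x$ with $x(0)=0$ for which
\begin{equation}\label{eq:norm}
\|x\|_{\X_p}=\Big(\int_0^\infty\TV_t(x)\,t^{p-2}\,dt\Big)^{\frac1p}<\infty,\qquad\text{where}\qquad\TV_t(x)=\sup_{\J}\sum_{J\in\J}\big(|x(J)|-t\big)_+ .
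\end{equation}
The quantity $\TV_t$ is {\L}ochowski's truncated variation~\cite{Loc14}. The space $\X_p$ is a continuous version of the nonreflexive spaces of type $2$ that Pisier and Xu~\cite{PX87} obtained by real interpolation between bounded variation and the supremum norm.

\begin{theorem}\label{thm:nonreflexive}
For every $2<p<\infty$, the space $\X_p$ is a nonreflexive Gillman space.
\end{theorem}

A nonreflexive space has no nontrivial martingale type~\cite{Pis16}. Thus the expander Chernoff bound can hold, with the optimal dependence on $n$, $q$ and $\lambda$, in a space where Azuma's inequality fails. The same spaces satisfy condition (iv).

\begin{theorem}\label{thm:average}
For every $2<p<\infty$, the space $\X_p$ embeds into Hilbert space with bounded average distortion.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:average} shows that two standard hypotheses in the theory of nonlinear spectral gaps are not necessary. Ozawa~\cite{Oza04} proved that expanders satisfy a Poincar\'e inequality with values in $X$ if the unit ball of $X$ embeds uniformly into Hilbert space. By a theorem of Kalton~\cite{Kal07} on nonreflexive spaces of nontrivial type, the ball of $\X_p$ has no such embedding. Naor~\cite{Nao14} obtained (iv) for $L_p$, $p>2$, using Markov type $2$. By~\cite{Ope26}, the space $\X_p$ has no nontrivial Markov type.
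\end{remark}

It is then natural to guess that type $2$ can replace $2$-smoothness in Theorem~\ref{thm:smooth}. This is false, even under the strong form~\eqref{eq:theta} of condition (iii).

\begin{theorem}\label{thm:fail}
For every $\theta\in(0,1)$ there is a $\theta$-Hilbertian space $Z$ of type $2$ with the following property. For each $n\ge2$ there are an $18$-regular graph, whose random walk satisfies $\lambda\le\frac12$, and a map $f$ from its vertices to the unit ball of $Z$, such that
$$
\E\Big\|\frac1nS_nf-\E f\Big\|_Z\gtrsim n^{-\frac\theta2}.
$$
There is also a reflexive space of type $2$ for which the same lower bound holds with $\theta=0$.
\end{theorem}

Interpolation gives the upper bound $O(n^{-\theta/2})$ in every $\theta$-Hilbertian space, so here type $2$ yields no improvement at all. Expanders are also used in the recent construction~\cite{Sph26} of a superreflexive space whose sphere does not embed uniformly into Hilbert space. The criterion used there is the failure of a Poincar\'e inequality, whereas $Z$ satisfies (iii).

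\begin{remark}
We do not characterize the Gillman spaces that are not $2$-smooth, and we do not know whether they all satisfy (iv). Work of Naor on this subject is announced in~\cite{NRR20}, and we have not seen it. The second-moment part of Theorem~\ref{thm:smooth} is assembled from known tools and may overlap with that work.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

The argument of Hoffmann-J{\o}rgensen restarts the sum whenever it has moved a fixed distance. A Markov chain may restart at a state from which another such move is likely. We will show that these states are so rare that they are visited only $O(q)$ times. We first estimate sums of functions of small support, using H\"older's inequality with varying exponents as in~\cite{NRR20}.

\begin{lemma}\label{lem:sparse}
Suppose that $\lambda\le\frac12$ and $q\ge1$. If $h:[N]\to\R$ vanishes outside a set $B$ with $\pi(B)\le q/n$, then $\|S_nh\|_q\lesssim qn^{1/q}\|h\|_q$.
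\end{lemma}

\begin{proof}
Put $k=\lceil q\rceil$. The operator $h\mapsto S_n(h\1_B)$ has norm at most $n$ from $L_1$ to $L_1$. By the Riesz--Thorin theorem, it suffices to show that its norm from $L_k$ to $L_k$ is $O(kn^{1/k})$. We may assume that $h\ge0$.

Let $A_v=\1_BA^v\1_B$, where $\1_B$ acts by multiplication. The operator $\1_BE_\pi\1_B$ has norm $\pi(B)$ on every $L_s(\pi)$. The operator $A^v-E_\pi$ has norm at most $2^{-v}$ on $L_2(\pi)$, and at most $2$ on $L_1(\pi)$ and $L_\infty(\pi)$. For $1\le l<k$ put $s_l=k/(k-l)$ and $\beta_l=\min\{l,k-l\}/k$. By interpolation, $\|A_v\|_{L_{s_l}\to L_{s_l}}\le\pi(B)+2\cdot4^{-\beta_lv}$. Since $\pi(B)(1+n/k)\le2$, there is a universal $C$ such that
$$
\sum_{v=0}^\infty e^{-kv/n}\|A_v\|_{L_{s_l}\to L_{s_l}}\le\frac C{\beta_l}.
$$
If $1\le i_1\le\cdots\le i_k\le n$ and $v_l=i_{l+1}-i_l$, then $\sum_lv_l\le n$, and H\"older's inequality gives
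$$
\E\prod_{l=1}^kh(W_{i_l})=\int hA_{v_1}\big(hA_{v_2}(\cdots hA_{v_{k-1}}h)\big)\,d\pi\le e^k\|h\|_k^k\prod_{l=1}^{k-1}e^{-kv_l/n}\|A_{v_l}\|_{L_{s_l}\to L_{s_l}}.
$$
Sum over $i_1$ and $v_1,\ldots,v_{k-1}$, and use $\prod_l\beta_l^{-1}\le(k^k/k!)^2\le e^{2k}$. This yields $\E(S_nh)^k\le k!\,n\,(Ce^3)^k\|h\|_k^k$.
\end{proof}

Now fix $f:[N]\to X$, not identically zero, and omit it from the notation $S_k$, $S^*_k$. Let $T=\lceil1/(1-\lambda)\rceil$. The chain $Z_j=W_{jT}$ has $\lambda_{\mathbf Z}\le\lambda^T\le\frac12$. If $n<qT$, then~\eqref{eq:main} follows from $\|S_n^*\|_q\le n\|f\|_q$. So assume that $n\ge qT$, and define
$$
M=\E S^*_{\lceil n/q\rceil},\qquad\ell=\Big\lceil\frac n{qT}\Big\rceil,\qquad B=\Big\{w\in[N]:\ \Pr\big[S^*_{\ell T}>32M\,\big|\,W_0=w\big]>\tfrac12\Big\}.
$$

\begin{lemma}\label{lem:rare}
We have $\pi(B)\le6/\ell$.
\end{lemma}

\begin{proof}
Since $2\ell T\le4n/q$, stationarity and the triangle inequality give $\E S^*_{2\ell T}\le4M$. Hence $\Pr[S^*_{2\ell T}>16M]\le\frac14$. Let $H=\sum_{j=0}^{\ell-1}\1_B(Z_j)$. If $H>0$, apply the Markov property at the first $j$ with $Z_j\in B$. With conditional probability at least $\frac12$, some $k\le(j+\ell)T$ satisfies $\|S_k-S_{jT}\|_X>32M$, and then $S^*_{2\ell T}>16M$. It follows that $\Pr[H>0]\le\frac12$. On the other hand, $\Var(H)\le3\ell\pi(B)$ because $\lambda_{\mathbf Z}\le\frac12$. If $\pi(B)>0$, Chebyshev's inequality therefore gives $\frac12\le\Pr[H=0]\le3/(\ell\pi(B))$.
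\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Let $m=\lceil n/T\rceil$, so that $m\le\lceil q\rceil\ell$ and $m\le2n/T$. Put $\sigma_0=0$, and let $\sigma_{i+1}$ be the least $j>\sigma_i$ such that
$$
j=\sigma_i+\ell\qquad\text{or}\qquad\max_{\sigma_iT<k\le jT}\|S_k-S_{\sigma_iT}\|_X>32M .
$$
A \emph{stage} is an index $i$ with $\sigma_i<m$. It is \emph{full} if $\sigma_{i+1}=\sigma_i+\ell$, and \emph{good} if $Z_{\sigma_i}\notin B$. There are at most $\lceil q\rceil$ full stages. We claim that the number $R$ of all stages satisfies $\|R\|_q\lesssim q$.

Given the chain up to time $\sigma_iT$, a good stage $i$ is full with probability at least $\frac12$. Assign the factor $\frac23$ to each good stage that is full, $\frac43$ to each other good stage, and $1$ to all remaining indices. Each factor has conditional expectation at most $1$, so their product has expectation at most $1$. Thus the number $R'$ of good stages satisfies $\E(4/3)^{R'}\le2^{\lceil q\rceil}$, whence $\|R'\|_q\lesssim q$. Next, $R-R'\le\sum_{j<m}\1_B(Z_j)$, and $\pi(B)\le12q/m$ by Lemma~\ref{lem:rare}. Lemma~\ref{lem:sparse}, applied to $\mathbf Z$ and $\1_B$ with exponent $12q$, gives $\|R-R'\|_q\lesssim q$. This proves the claim.

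Let $\rho=\|f(\cdot)\|_X$, $\tau=(m/q)^{1/q}\|f\|_q$ and $h=\rho\1_{\{\rho>\tau\}}$. Fix $k\le n$. The part of $S_k$ that belongs to stage $i$ consists of a sum of norm at most $32M$, followed by at most $T$ terms with indices exceeding $(\sigma_{i+1}-1)T$. Consequently,
$$
S_n^*\le R\,(32M+T\tau)+S_nh .
$$
Markov's inequality gives $\pi(\rho>\tau)\le q/m$. Split $S_nh$ according to the residue of the index modulo $T$, and apply Lemma~\ref{lem:sparse} to each of the $T$ sums. We obtain
$$
\|S_n^*\|_q\lesssim qM+qTm^{1/q}\|f\|_q .
$$
This implies~\eqref{eq:main}, since $m\le2n/T$, $T\le2/(1-\lambda)$ and $q^{1/q}\le2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
We may assume that $\E f=0$. Suppose first that $\lambda\le\frac12$, and regard $A$ as a contraction on the mean zero functions in $L_2(\pi;X)$. Let $k=\lceil4K^2\rceil$ and $P=\frac1k\sum_{i<k}A^i$. Conditioning on $W_1$ in the hypothesis shows that $\|P\|\le\frac12$. Since $I-P=(I-A)\frac1k\sum_{i<k}\sum_{j<i}A^j$, the operator $I-A$ has an inverse of norm at most $2k$.

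Let $g=A(I-A)^{-1}f$. Then $g=Af+Ag$, so $S_if+g(W_i)$ is a martingale. By Doob's inequality and the bound $\|\max_{1\le i\le m}\|g(W_i)\|_X\|_2\le\sqrt m\|g\|_2$,
\begin{equation}\label{eq:max}
\E S^*_mf\lesssim K^2\sqrt m\,\|f\|_2\qquad\text{for all }m\in\N.
\end{equation}
For $2\le q\le n$, Theorem~\ref{thm:main} now gives $\|S_nf\|_q\lesssim K^2\sqrt{qn}\|f\|_q$. For $q>n$ this bound follows from the triangle inequality.

For general $\lambda$, take $T$ as above. If $n\le T$, use the triangle inequality. Otherwise split $S_nf$ into $T$ sums along residue classes, each with at most $2n/T$ terms, and apply the preceding case to each.
\end{proof}

We record the scalar case of~\eqref{eq:main} and~\eqref{eq:max} for later use. It is a known Rosenthal inequality; compare~\cite{Sha95}. If $\lambda\le\frac12$, $r\ge2$ and $h:[N]\to\R$, then
\begin{equation}\label{eq:ros}
\E|S_n(h-\E h)|^r\lesssim_r\big(n\,\E h^2\big)^{r/2}+n\,\E|h|^r .
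\end{equation}

\section{Proof of Theorem~\ref{thm:smooth}}

The implication (i)$\Rightarrow$(ii) is immediate.

\medskip\noindent(ii)$\Rightarrow$(iii). Suppose that $\E f=0$ and $\|f\|_2=1$. Put $\delta=\|f(W_1)-f(W_0)\|_2$ and $\rho=\|f(\cdot)\|_X$. The scalar Poincar\'e inequality gives $\|\rho-\E\rho\|_2\le\delta$. Hence $1-\delta\le\E\rho\le1$, and $\tilde f=f/\max\{1,\rho\}$ satisfies $\|f-\tilde f\|_2\le\delta$. Applying (ii) to $\tilde f$, we get
$$
1-\delta\le\E\|f(W_1)\|_X\le\E\Big\|\frac1nS_nf\Big\|_X+n\delta\le\frac12+(n+2)\delta .
$$
Thus $\delta\ge1/(2n+6)$.

\medskip\noindent(iii)$\Rightarrow$(i). A $2$-smooth space has an equivalent uniformly convex norm, and $L_2(X)$ is then uniformly convex as well~\cite{Pis16}. We use this norm. Let $\lambda_{\mathbf W}\le\frac12$ and $\E f=0$, and let $W_1'$ be a copy of $W_1$ that is conditionally independent of it given $W_0$. The pair $(W_1,W_1')$ is one step of the reversible chain with matrix $A^*A$, where the adjoint is taken in $L_2(\pi)$, and $\|A^*A-E_\pi\|\le\frac14$. By (iii) and uniform convexity, there is $\eta=\eta(X)>0$ such that
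$$
\|Af\|_2\le\Big\|\frac{f(W_1)+f(W_1')}2\Big\|_2\le(1-\eta)\|f\|_2 .
$$
So $g=\sum_{k\ge1}A^kf$ satisfies $\|g\|_2\le\|f\|_2/\eta$. The differences of the martingale $S_if+g(W_i)$ have $L_2$ norm $O_X(\|f\|_2)$, and $2$-smoothness gives $\|S_nf\|_2\lesssim_X\sqrt n\|f\|_2$. Now apply Corollary~\ref{cor:two}.

\medskip\noindent(iii)$\Leftrightarrow$(iv). By repeating points and passing to a limit, \eqref{eq:AD} also holds with arbitrary weights $\pi_i\pi_j$ in the sums. So (iv) and the Poincar\'e inequality in Hilbert space imply (iii).

For the converse we follow~\cite{Nao14}. By~\cite[Theorem~1.3]{Nao14}, it suffices to prove that
\begin{equation}\label{eq:sharp}
\|f-\E f\|_2^2\lesssim_X\frac{\|f(W_1)-f(W_0)\|_2^2}{1-\lambda_2}
\end{equation}
whenever $A$ is symmetric with second largest eigenvalue $\lambda_2<1$. Let $\{U_i\}$ be the stationary chain with matrix $(I+A)/2$, and let $k=\lceil2/(1-\lambda_2)\rceil$. Condition (iii) applies to $\{U_{ik}\}_i$, so $\|f-\E f\|_2\le C\|f(U_k)-f(U_0)\|_2$. By~\cite{NPSS06}, a $2$-smooth space has Markov type $2$, which gives $\|f(U_k)-f(U_0)\|_2^2\lesssim_Xk\|f(U_1)-f(U_0)\|_2^2$. This proves~\eqref{eq:sharp}.\qed

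\section{Proof of Theorem~\ref{thm:nonreflexive}}

In this section and the next, implicit constants may depend on $p$, and $\|\cdot\|$ is the norm of $\X_p$. The integral in~\eqref{eq:norm} is an even, convex and $p$-homogeneous function of $x$. It is lower semicontinuous under uniform convergence, and it is at least $\|x\|_\infty^p/(p(p-1))$, with equality for monotone $x$. Hence $\X_p$ is a Banach space. The functions $s\mapsto\min\{ks,1\}$ form a bounded sequence in $\X_p$ with a discontinuous pointwise limit. No subsequence converges weakly, so $\X_p$ is not reflexive.

Let $\nu_t(x)$ be the largest size of a family all of whose members satisfy $|x(J)|>t$, and let $\D=\{2^j:j\in\mathbb Z\}$. Since $t\nu_{2t}(x)\le\TV_t(x)\le\int_t^\infty\nu_s(x)\,ds$, we have, uniformly in $c>0$,
\begin{equation}\label{eq:count}
\|x\|^p\asymp\int_0^\infty\nu_t(x)t^{p-1}\,dt\asymp\sum_{t\in\D}(ct)^p\nu_{ct}(x).
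\end{equation}
For an interval $I$ and $r\ge1$, let $\var_r(x;I)$ be the supremum of $(\sum_{J\in\J}|x(J)|^r)^{1/r}$ over families in $I$. We omit $I$ when $I=[0,1]$. For a sequence of functions $(x_t)_{t\in\D}$, define the seminorm
$$
[(x_t)]_r=\Big(\sum_{t\in\D}t^p\,\var_r(x_t)^r\Big)^{1/r}.
$$
The next lemma is the usual decomposition of real interpolation~\cite{BL76}, adapted to our setting.

\begin{lemma}\label{lem:layers}
(a) Every $x\in\X_p$ is a uniformly convergent sum $\sum_{t\in\D}tx_t$, where the $x_t$ are continuous and piecewise linear, $x_t(0)=0$, $\|x_t\|_\infty\le6\|x\|$ and $[(x_t)]_1\lesssim\|x\|$.

(b) Let $r_0=(p+2)/2$ and $r_1=2p$. If $x=\sum_{t\in\D}tx_t$ is a uniformly convergent sum of continuous functions vanishing at $0$, then $\|x\|\lesssim[(x_t)]_{r_0}+[(x_t)]_{r_1}$.
\end{lemma}

\begin{proof}
(a) Assume that $\|x\|=1$. Starting from $0$, mark successively the first point at which $x$ differs by $t$ from its value at the previous mark. There are at most $\nu_{t/2}(x)$ steps. Let $y_t$ interpolate $x$ linearly between the marks and be constant after the last one. Then $\|x-y_t\|_\infty\le2t$ and $\var_1(y_t)\le t\nu_{t/2}(x)$, and $y_t=0$ for large $t$. Take $x_t=(y_t-y_{2t})/t$ and use~\eqref{eq:count}.

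(b) Assume that the right-hand side equals $1$. Fix $\gamma>0$ with $\gamma r_i<|p-r_i|$ for $i=0,1$. Let $\omega(a)=c\min\{a,1/a\}^\gamma$, with $c$ chosen so that $\sum_{a\in\D}\omega(a)=1$. If $s\in\D$ and $|x(J)|>s$, then $t|x_t(J)|>s\,\omega(s/t)$ for some $t\in\D$. Writing $r(a)=r_1$ for $a\ge1$ and $r(a)=r_0$ for $a<1$, we deduce that
$$
\sum_{s\in\D}s^p\nu_s(x)\le\sum_{a\in\D}\sum_{t\in\D}(at)^p\Big(\frac{\var_{r(a)}(x_t)}{a\,\omega(a)}\Big)^{r(a)}\le\sum_{a\in\D}\frac{a^{p-r(a)}}{\omega(a)^{r(a)}}\lesssim1 .
$$
The claim follows from~\eqref{eq:count}.
\end{proof}

Fix $n$ and a chain with $\lambda\le\frac12$, and write $\Sigma h=S_n(h-\E h)$. Let $f:[N]\to\X_p$ satisfy $\|f\|_2=1$, and put $\rho(w)=\|f(w)\|$. By Lemma~\ref{lem:layers}(a), we can write $f(w)=\sum_ttg_t(w)$ with
\begin{equation}\label{eq:g}
\|g_t(w)\|_\infty\le6\rho(w)\qquad\text{and}\qquad[(g_t(w))]_1\lesssim\rho(w).
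\end{equation}
In particular, for $1\le s\le r$ and every interval $I$,
\begin{equation}\label{eq:var}
|g_t(w)(I)|^s\le\var_r(g_t(w);I)^s\le(12\rho(w))^{s-1}\var_1(g_t(w);I).
\end{equation}
The main estimate is proved by chaining on grids adapted to the distribution of $f$, with a truncation in the manner of Ossiander~\cite{Oss87}.

\begin{lemma}\label{lem:chain}
For every $r>2$ we have $\big\|[(\Sigma g_t)]_r\big\|_2\lesssim_r\sqrt n$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $r$. Define nonatomic measures on $[0,1]$ by $\mu_t(I)=\E[\rho\,\var_1(g_t;I)]$. By~\eqref{eq:g},
\begin{equation}\label{eq:mass}
\sum_{t\in\D}t^p\mu_t([0,1])\lesssim1 .
\end{equation}
For $k\ge0$, let $G_{t,k}$ consist of the points $\min\{s:\mu_t([0,s])=i2^{-k}\}$, where $i$ is an integer with $0\le i\le2^k\mu_t([0,1])$. These points cut $[0,1]$ into a family $\mathcal D_{t,k}$ of intervals, each of $\mu_t$-measure at most $2^{-k}$. Let $\Pi_{t,k}x(s)$ be the value of $x$ at the last point of $G_{t,k}\cap[0,s]$, and put $\Pi_{t,-1}=0$. If $x(0)=0$, then
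\begin{align}
\var_r(\Pi_{t,0}x)^r&\lesssim\sum_{s\in G_{t,0}\setminus\{0\}}|x(s)|^r,\label{eq:c0}\\
\var_r(\Pi_{t,k}x-\Pi_{t,k-1}x)^r&\lesssim\sum_{I\in\mathcal D_{t,k}}|x(I)|^r\qquad(k\ge1),\label{eq:c1}\\
\var_r(x-\Pi_{t,k}x)^r&\lesssim\sum_{I\in\mathcal D_{t,k}}\var_r(x;I)^r.\label{eq:c2}
\end{align}
To see this, consider the half-open cells of the grid. In any family, at most two intervals have exactly one endpoint in a given cell. So for any function $y$, the quantity $\var_r(y)^r$ is bounded by a constant times the sum, over the cells, of the $r$'th powers of the supremum of $|y|$ and of the $r$-variation of $y$ on the cell. This gives~\eqref{eq:c0} and~\eqref{eq:c2}. It also gives~\eqref{eq:c1}, where the function equals on each cell either $0$ or the increment of $x$ over the preceding cell.

Put $\tau_k=2^{-k/2}\sqrt n$ and decompose
$$
g_t=\1_{\{\rho>\tau_0\}}g_t+\sum_{k\ge0}a_{t,k}+\sum_{k\ge0}b_{t,k},
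$$
where
$$
a_{t,k}=\1_{\{\rho\le\tau_k\}}(\Pi_{t,k}-\Pi_{t,k-1})g_t,\qquad b_{t,k}=\1_{\{\tau_{k+1}<\rho\le\tau_k\}}(g_t-\Pi_{t,k}g_t).
$$
Only finitely many $k$ contribute, because the state space is finite.

By~\eqref{eq:g} and~\eqref{eq:var}, $[(g_t(w))]_r\lesssim\rho(w)$. Hence the first term contributes to $[(\Sigma g_t)]_r$ at most a constant times $\Sigma h+2n\E h$, where $h=\rho\1_{\{\rho>\sqrt n\}}$. This has $L_2$ norm $O(\sqrt n)$, since $\E h^2\le1$ and $\E h\le1/\sqrt n$. For the other terms we claim that
\begin{equation}\label{eq:level}
\E\,\var_r(\Sigma a_{t,k})^r+\E\,\var_r(\Sigma b_{t,k})^r\lesssim n^{r/2}\,2^{-k(r/2-1)}\mu_t([0,1]).
\end{equation}

Fix $I\in\mathcal D_{t,k}$, and let $h$ be either of the real-valued functions
$$
h_I=\1_{\{\rho\le\tau_k\}}\,g_t(I),\qquad h_I'=\1_{\{\tau_{k+1}<\rho\le\tau_k\}}\var_r(g_t;I).
$$
By~\eqref{eq:var}, $\E h^2\lesssim\mu_t(I)$ and $\E|h|^r\lesssim\tau_k^{r-2}\mu_t(I)$. As $\mu_t(I)\le2^{-k}$, inequality~\eqref{eq:ros} gives
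\begin{equation}\label{eq:cell}
\E|\Sigma h|^r\lesssim n^{r/2}\,2^{-k(r/2-1)}\mu_t(I).
\end{equation}
Together with~\eqref{eq:c1}, this proves~\eqref{eq:level} for $a_{t,k}$ when $k\ge1$. For $k=0$ use~\eqref{eq:c0}. The sum there has at most $\mu_t([0,1])$ terms, and each has expectation $O(n^{r/2})$ by~\eqref{eq:ros} and~\eqref{eq:g}. For $b_{t,k}$ use~\eqref{eq:c2} and the triangle inequality in the form
$$
\var_r\big(\Sigma(\1_{\{\tau_{k+1}<\rho\le\tau_k\}}g_t);I\big)\le S_nh_I'+n\E h_I'=\Sigma h_I'+2n\E h_I' .
$$
Since $\E h'_I\le\mu_t(I)/\tau_{k+1}$, the quantity $(n\E h_I')^r$ is also bounded by the right-hand side of~\eqref{eq:cell}. This proves~\eqref{eq:level}.

By~\eqref{eq:level} and~\eqref{eq:mass}, the terms with index $k$ contribute $O(\sqrt n\,2^{-k(1/2-1/r)})$ to $[(\Sigma g_t)]_r$ in $L_r$, and hence in $L_2$. These bounds are summable because $r>2$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:nonreflexive}]
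We have $\Sigma f=\sum_tt\,\Sigma g_t$. Lemma~\ref{lem:layers}(b) and Lemma~\ref{lem:chain} give $\|\Sigma f\|_2\lesssim\sqrt n$, so Corollary~\ref{cor:two} applies.
\end{proof}

In particular, $\X_p$ has type $2$. Indeed, given nonzero vectors $x_j$, sample $\pm x_j/\|x_j\|$ independently with probabilities proportional to $\|x_j\|^2$. Letting $n\to\infty$ in~\eqref{eq:G}, the central limit theorem gives the Gaussian type $2$ inequality for the $x_j$.

\section{Proof of Theorem~\ref{thm:average}}

We construct a substitute for the Mazur map, which underlies the estimates for $\ell_p$ in~\cite{Mat97}. Our map depends on the given point set. Its Lipschitz constant is controlled by the following lemma.

\begin{lemma}\label{lem:families}
If $z\in\X_p$ and $\J_t$ is a family for each $t\in\D$, then
$$
\sum_{t\in\D}t^{p-2}\sum_{J\in\J_t}|z(J)|^2\lesssim\Big(1+\sum_{t\in\D}t^p|\J_t|\Big)\|z\|^2 .
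$$
\end{lemma}

\begin{proof}
Assume that $\|z\|=1$. The inner sum is at most $t^2|\J_t|+\int_t^\infty2s\,\nu_s(z)\,ds$. Multiply by $t^{p-2}$ and sum over $t$, using~\eqref{eq:count} and $\sum_{t\in\D,\,t\le s}t^{p-2}\lesssim s^{p-2}$.
\end{proof}

For an $\ell_2$-valued random vector $\xi$, write $\Var(\xi)=\E\|\xi-\E\xi\|_{\ell_2}^2$.

\begin{lemma}\label{lem:mazur}
Let $\zeta$ be a symmetric random vector in $\X_p$ that takes finitely many values. There is an $O(1)$-Lipschitz map $\Psi:\X_p\to\ell_2$ with $\Var(\Psi(\zeta))\gtrsim\E\|\zeta\|^2$.
\end{lemma}

\begin{proof}
Let $u=\zeta/\|\zeta\|$, with $u=0$ if $\zeta=0$. For each $t\in\D$ we cut $[0,1]$ into cells, from left to right. A cell that begins at $a$ ends at the first $b$ for which the oscillation of $u$ on $[a,b]$ is at least $t$ with probability greater than $\frac12$. If there is no such $b$, it ends at $1$. Let $\mathcal P_t$ be the resulting family, and let $m_t$ be the number of cut points in $(0,1)$. Then $m_t\le2\E\nu_{t/2}(u)$, so
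\begin{equation}\label{eq:cuts}
\sum_{t\in\D}t^pm_t\lesssim1 .
\end{equation}
By continuity and the minimality of $b$, the oscillation of $u$ on any $I\in\mathcal P_t$ strictly exceeds $t$ with probability at most $\frac12$.

Let $L\in\N$ be a constant depending only on $p$, to be chosen below. For $I\in\mathcal P_t$ define
$$
Q_{t,I}(x)=\sup_{\J\text{ in }I}\Big(\sum_{J\in\J}\big(|x(J)|-t\big)_+^2\Big)^{1/2},\qquad R_{t,I}(x)=\mathrm{sign}(x(I))\Big(|x(I)|-\frac t{2L}\Big)_+ .
$$
Let $\psi(x)$ be the vector whose coordinates are $t^{p/2-1}Q_{t,I}(x)$ and $t^{p/2-1}R_{t,I}(x)$, for $t\in\D$ and $I\in\mathcal P_t$. Note that $\psi(0)=0$.

We first show that $\psi$ is Lipschitz from the unit ball into $\ell_2$. Let $\|x\|,\|y\|\le1$ and $z=x-y$. Suppose that $Q_{t,I}(x)>Q_{t,I}(y)$. Take a family $\J$ that nearly attains $Q_{t,I}(x)$ and whose members all satisfy $|x(J)|>t$. By the triangle inequality,
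$$
|Q_{t,I}(x)-Q_{t,I}(y)|^2\le4\sum_{J\in\J}|z(J)|^2 .
$$
The opposite case is symmetric. For fixed $t$, the union of these families over $I\in\mathcal P_t$ is a family of size at most $\nu_t(x)+\nu_t(y)$. Similarly, $|R_{t,I}(x)-R_{t,I}(y)|\le|z(I)|$, and this difference vanishes for all but at most $\nu_{t/(2L)}(x)+\nu_{t/(2L)}(y)$ cells. Lemma~\ref{lem:families} and~\eqref{eq:count} give $\|\psi(x)-\psi(y)\|_{\ell_2}^2\lesssim L^p\|z\|^2$.

Next we bound $\psi$ from below on the unit sphere. Let $\|x\|=1$, and consider a family whose members satisfy $|x(J)|>5t$. At most $m_t/L$ of them contain $L$ or more cut points in their interior. Every other member is divided by the cut points into at most $L$ pieces. Either its first or its last piece has an increment of absolute value greater than $2t$, or one of the remaining pieces is a cell $I$ with $|x(I)|>t/L$. Therefore
$$
\nu_{5t}(x)\le\frac{m_t}L+\frac1{t^2}\sum_{I\in\mathcal P_t}\big(Q_{t,I}(x)^2+4L^2R_{t,I}(x)^2\big).
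$$
Multiply by $t^p$ and sum. By~\eqref{eq:count} and~\eqref{eq:cuts}, $1\lesssim1/L+L^2\|\psi(x)\|_{\ell_2}^2$. Fixing $L$ large enough, we get $\|\psi(x)\|_{\ell_2}\gtrsim1$.

The homogeneous extension $\Psi(x)=\|x\|\psi(x/\|x\|)$, with $\Psi(0)=0$, is thus $O(1)$-Lipschitz and satisfies $\|\Psi(x)\|_{\ell_2}\gtrsim\|x\|$. Each $R$-coordinate of $\Psi(\zeta)$ has mean zero by symmetry. Each $Q$-coordinate vanishes with probability at least $\frac12$, so its variance is at least half its second moment. Hence $\Var(\Psi(\zeta))\ge\frac12\E\|\Psi(\zeta)\|_{\ell_2}^2\gtrsim\E\|\zeta\|^2$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:average}]
Let $\xi,\xi'$ be independent uniform samples from $x_1,\ldots,x_N$, and apply Lemma~\ref{lem:mazur} to $\zeta=\xi-\xi'$. By the Efron--Stein inequality,
$$
\E\|\xi-\xi'\|^2\lesssim\Var(\Psi(\zeta))\le\E\Var(\Psi(\zeta)\mid\xi')+\E\Var(\Psi(\zeta)\mid\xi).
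$$
So there are an index $j$ and a sign $\varepsilon$ such that $\Var(\Psi(\varepsilon(\xi-x_j)))\gtrsim\E\|\xi-\xi'\|^2$. A constant multiple of the vectors $y_i=\Psi(\varepsilon(x_i-x_j))$ satisfies~\eqref{eq:AD}.
\end{proof}

\section{Proof of Theorem~\ref{thm:fail}}

We replace the intervals in~\eqref{eq:norm} by paths in a graph, in the spirit of the James tree space~\cite{Jam74}. Fix $n\ge2$. By~\cite{LPS88}, there are $18$-regular graphs $G=([N],E)$ of arbitrarily large girth whose random walks satisfy $\lambda\le2\sqrt{17}/18<\frac12$. Take one whose girth is sufficiently large in terms of $n$, and in particular larger than $4n$. All implicit constants below are independent of $n$.

A \emph{short path} is a simple path with at most $n$ edges. For $x\in\R^E$ and a path $P$, put $x(P)=\sum_{e\in P}x_e$. Define $\TV_t(x)$ and $\nu_t(x)$ as before, with collections of edge-disjoint short paths in place of families. Let $|x|$ be the norm given by~\eqref{eq:norm} with $p=4$. The equivalence~\eqref{eq:count} still holds, and $\nu_t(x)\le|\{e:|x_e|>t/n\}|$. Hence, for every short path $P$ and every edge $e$,
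\begin{equation}\label{eq:basic}
|x(P)|\lesssim|x|\lesssim n\|x\|_{\ell_4}\qquad\text{and}\qquad|\1_{\{e\}}|\le1 .
\end{equation}
For $F\subseteq E$, let $F^+$ be the union of all short paths that contain an edge of $F$.

\begin{lemma}\label{lem:forest}
If $F^+$ is a forest, then $(\R^F,|\cdot|)$ embeds linearly into $\ell_4(\X_4)$ with distortion $O(1)$. In particular, its type $2$ constant is $O(1)$.
\end{lemma}

\begin{proof}
Root each tree of $F^+$. The depth of an edge is the depth of its endpoint farther from the root. A \emph{piece} is a connected component of the set of edges whose depths lie in $(jn,(j+1)n]$, for some $j\ge0$. Call a path \emph{descending} if it lies in one piece and moves away from the root. Descending paths are short, and every short path in $F^+$ splits into at most four descending paths. Let $\nu'_t$ be defined like $\nu_t$, using only descending paths. Then $\nu_{4t}\le\nu_t'\le\nu_t$ on $\R^F$, and $\nu'_t$ is additive over the pieces. It therefore suffices to find, for each piece, a linear map $x\mapsto\hat x\in\X_4$ on the vectors supported in that piece such that
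\begin{equation}\label{eq:contour}
\frac t2\nu_t'(x)\le\TV_{t/4}(\hat x)\qquad\text{and}\qquad\TV_t(\hat x)\le2\int_t^\infty\nu'_{s/2}(x)\,ds .
\end{equation}
Traverse the piece in depth-first order during the time interval $[0,1]$. Let $\hat x$ be the piecewise linear function that starts at $0$, changes by $x_e$ when $e$ is traversed downward, and changes by $-x_e$ when $e$ is traversed upward.

By convexity, the supremum defining $\TV_t(\hat x)$ may be restricted to intervals whose endpoints are times at which the traversal is at a vertex. For such an interval $J$ we have $\hat x(J)=x(P)-x(P')$, where $P$ and $P'$ are descending paths, possibly empty. During $J$ the edges of $P$ are traversed downward and those of $P'$ upward. Each edge is traversed once in each direction. So a family of such intervals has at most $2\nu'_{s/2}(x)$ members with $|\hat x(J)|>s$, which gives the second inequality in~\eqref{eq:contour}.

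For the first inequality, take $m\ge1$ edge-disjoint descending paths with $|x(P)|>t$. List their edges in the order of downward traversal, and label each edge by its path. Suppose that an edge of $P'$ occurs between two consecutive edges $e_1,e_2$ of $P$. Then it lies in a side branch that is explored completely before $e_2$, and so do all later edges of $P'$. Thus the list of labels has no subsequence $P,P',P,P'$. By the elementary Davenport--Schinzel bound, it consists of at most $2m-1$ runs of equal labels. Each run is a subpath, and the sum of $x$ over it is the increment of $\hat x$ from the start of its first edge to the end of its last. These time intervals form a family, so $\TV_{t/4}(\hat x)\ge mt-2m\cdot t/4$.

The last assertion follows because an $\ell_4$ sum of copies of a space of type $2$ has type $2$.
\end{proof}

\begin{lemma}\label{lem:type}
The norm $(|x|^2+\|x\|_{\ell_2}^2)^{1/2}$ on $\R^E$ has type $2$ constant $O(1)$.
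\end{lemma}

\begin{proof}
Suppose that $\sum_i(|x_i|^2+\|x_i\|_{\ell_2}^2)=1$, and let $\varepsilon_i$ be independent random signs. We must show that $\E|\sum_i\varepsilon_ix_i|^2\lesssim1$. Put $v_e=\sum_i(x_i)_e^2$, so that $\sum_ev_e\le1$. Let $F_0=\{e:v_e>n^{-4}\}$ and $F_{k+1}=F_k^+$. The size of $F_{n^2}$ is bounded by a function of $n$ alone. We take the girth larger than this bound, so that $F_{n^2}$ is a forest.

For some $k<n^2$, the set $\Delta=F_{k+1}\setminus F_k$ satisfies $\sum_{e\in\Delta}v_e\le n^{-2}$. Put $F=F_k$. On a short path that meets $F$, the vectors $x_i\1_F$ and $x_i-x_i\1_\Delta$ agree. So by~\eqref{eq:basic},
$$
\sum_i|x_i\1_F|^2\le\sum_i|x_i-x_i\1_\Delta|^2\lesssim\sum_i|x_i|^2+n^2\sum_{e\in\Delta}v_e\le2 .
$$
Lemma~\ref{lem:forest} now gives $\E|\sum_i\varepsilon_ix_i\1_F|^2\lesssim1$. For the remaining coordinates, \eqref{eq:basic} gives
$$
\E\Big|\sum_i\varepsilon_ix_i\1_{E\setminus F}\Big|^4\lesssim n^4\sum_{e\notin F_0}v_e^2\le1 .\qedhere
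$$
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:fail}]
Let $Y$ be the complexification of the $\ell_2$ sum, over $n\ge2$, of the spaces in Lemma~\ref{lem:type}. It is reflexive and has type $2$. Let $H\supseteq Y$ be the complex $\ell_2$ space on the same coordinates. Put $Z=[Y,H]_\theta$, with $Z=Y$ when $\theta=0$. Interpolating the operator $(x_i)\mapsto\sum_i\varepsilon_ix_i$ shows that $Z$ has type $2$.

Consider the $n$'th graph. For a short path $P$, the functional $x\mapsto x(P)$ has norm $O(1)$ on $Y$ and at most $\sqrt n$ on $H$. Its norm on $Z$ is therefore $O(n^{\theta/2})$. Let $f(w)$ be the indicator of the set of edges at the vertex $w$. Then $\|f(w)\|_Z\lesssim1$ by~\eqref{eq:basic}, and every coordinate of $\E f$ in this graph equals $2/N$.

The edges traversed by $W_1,\ldots,W_n$ form a tree. Let $P$ be the path from $W_1$ to $W_n$ in this tree, and let $d<n$ be its length. Each step increases the distance from $W_1$ with probability at least $\frac{17}{18}$, so $\E d\ge\frac89(n-1)$. Every vertex of $P$ is visited and $N\ge4n$, so
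$$
(S_nf-n\E f)(P)\ge d-\frac{2nd}N\ge\frac d2 .
$$
It follows that $\E\|S_nf-n\E f\|_Z\gtrsim n^{1-\theta/2}$. Dividing $f$ by a universal constant completes the proof.
\end{proof}

\end{document}
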